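\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\renewcommand\P{{\mathbf P}}
\newcommand\E{{\mathbf E}}
\newcommand\F{{\mathbf F}}
\newcommand\Z{{\mathbf Z}}
\newcommand\N{{\mathbf N}}
\newcommand\eps{\varepsilon}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\CC{{\mathcal C}}
\newcommand\CE{{\mathcal E}}
\newcommand\CG{{\mathcal G}}
\newcommand\CO{{\mathcal O}}
\newcommand\CN{{\mathcal N}}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\cok{cok}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\tr{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{condition}{Condition}
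\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rank of Random Matrices with Non-sparse Normal Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Proofs of universality for the rank of a random matrix over a finite field often start by showing that normal vectors are not sparse. The main work is then done by the independence of the entries. We show that the first step is enough.

Consider a square matrix over $\mathbf F_q$ with independent rows of arbitrary distributions, whose spaces of normal vectors involve more than half of the rows. We prove that its corank is asymptotically distributed as in a mixture of the uniform general, symmetric, alternating and Hermitian ensembles over subfields, perturbed in bounded rank. The constant $1/2$ is optimal.

For matrices with a given symmetry we identify the limit, and also that of the $p$-part of the cokernel. The results apply to a deterministic symmetric matrix with a random diagonal, including every bounded degree expander of logarithmic girth when the diagonal entries have small atoms. They also apply to random principal submatrices of matrices with strongly dependent entries.
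\end{abstract}

\maketitle

\section{Introduction}

The corank of a large uniform matrix over a finite field has a limiting law, and the general, symmetric, alternating and Hermitian ensembles each have their own (see \cite{FG}). The universality problem asks which other random matrices obey these laws, and what other laws can appear. It is the motivating question of Koenig and Nguyen \cite{KN}, and Wood \cite[Open Problem 3.10]{W3} raises it for cokernels of matrices with dependent entries.

Much is known when the entries are independent up to symmetry. See \cite{CRR,KK,Ma,W1,W2,NW1,NW2} for the basic results, \cite{FJSS,Sh} for rates of convergence, and \cite{JLY} for the sharp sparsity threshold. Many of the entries may be deterministic \cite{KN,KLY,Raj}. In particular, Rajagopal \cite{Raj} needs only a band of $n(\log n)^{1+\delta}$ random entries, or slightly more than half of each row and column. He also treats columns whose entries become independent after a change of basis. Some other dependent models have been settled by counting arguments adapted to them, such as random regular graphs \cite{Me} and nearly symmetric matrices \cite{Go}.

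The argument of \cite{KN} for near uniform matrices has two steps. The first shows that a vector orthogonal to almost all rows cannot be sparse. The second shows that such a vector has no arithmetic structure, so that its product with a new row is equidistributed. The first step is a short union bound. The second, like the moment method of \cite{W1,W2}, uses Fourier analysis and the independence of the entries.

In this paper we show that the second step can be omitted altogether, provided that the first gives supports larger than one half. This yields (1) a classification of the limit laws, with no assumption on the joint law of the entries of a row (Theorem \ref{thm:main}); (2) universality of cokernels for iid rows, and for symmetric and alternating matrices with dependent entries (Theorems \ref{thm:iid} and \ref{thm:principal}); (3) universality for deterministic symmetric matrices in which only the diagonal is random (Theorems \ref{thm:diag} and \ref{thm:exp}). Our proof uses compactness. Unlike \cite{KN} it gives no rate of convergence, and the field or the prime is fixed throughout.

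\subsection{Random matrices of independent rows}
We write $Q(A)$ for the corank of $A$. We need slightly less than independence of the rows.

\begin{definition}
A \emph{switching pair} is a pair $(A,A')$ of random $n\times n$ matrices, with rows $X_i$ and $X_i'$, whose joint law does not change when $X_i$ and $X_i'$ are exchanged for any single $i$.
\end{definition}

For example, any matrix with independent rows forms a switching pair with an independent copy of itself. For $T\subset[n]$, the spaces of right and left \emph{normal vectors} are
\begin{align*}
\CN(T)&=\{v\in\F_q^n: X_i\cdot v=0 \text{ for all } i\notin T\},\\
\CN^*(T)&=\Big\{(y,z)\in\F_q^n\times\F_q^T: \sum_{i=1}^n y_iX_i+\sum_{t\in T}z_tX_t'=0\Big\}.
\end{align*}
For $T=\emptyset$ these are the two kernels of $A$. An index $j\notin T$ is \emph{active} for $v$ if $X_j'\cdot v\ne0$, and for $(y,z)$ if $y_j\neq0$. It is active for a subspace if it is active for some element of that subspace. We impose the following on a sequence of switching pairs $(A_n,A_n')$.

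\begin{condition}[non-sparsity]\label{cond}
There are $\eps>0$ and $r\ge1$ with the following property. For every fixed $k\ge0$, if $T$ is a uniform $k$-subset of $[n]$ independent of the pair, then with probability $1-o(1)$:
\begin{enumerate}[(a)]
\item every nonzero element of $\CN(\emptyset)$ or $\CN^*(\emptyset)$ has at least $\eps n$ active indices;
\item every $r$-dimensional subspace of $\CN(T)$ or $\CN^*(T)$ has at least $(1/2+\eps)n$ active indices.
\end{enumerate}
\end{condition}

A \emph{classical ensemble} $\fg=(\fg_k)_{k\ge1}$ consists of a subfield $K\subset\F_q$ and one of four families of $k\times k$ matrices over $K$. These are all matrices, the symmetric matrices (for odd $q$), the alternating matrices, and the matrices that are Hermitian for an automorphism of $K$ of order two. Let $C$ be a fixed square matrix over $\F_q$, and add it to the upper left corner of a uniform element of $\fg_k$. The law of the corank converges along even $k$ and along odd $k$ (Lemma \ref{lem:limit}). Let $Q_{\fg,C}$ be the average of the two limits. They differ only in the alternating case.

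\begin{theorem}[classification of rank distributions]\label{thm:main}
Let $(A_n,A_n')$ be switching pairs over $\F_q$ satisfying Condition \ref{cond}. Then $Q(A_n)$ is tight, and each of its subsequential limit laws lies in the closed convex hull of the laws $Q_{\fg,C}$. Conversely, every $Q_{\fg,C}$ is the limit for some sequence of switching pairs satisfying Condition \ref{cond}.
\end{theorem}

No symmetry is assumed here, and the four families come out of the proof. We in fact describe the matrix $A'A^{-1}$ itself. After its rows and columns are rescaled, its limit is classical off the diagonal, up to a matrix of finite rank (Theorem \ref{thm:structure}). Theorem \ref{thm:main} is false if $1/2+\eps$ is replaced by $1/2-\eps$ (Remark \ref{rem:sharp}).

For integer matrices we fix a prime $p$ and read Condition \ref{cond} modulo $p$. We write $\cok_p(A)=\cok(A)\otimes\Z_p$, and $G$ denotes a finite abelian $p$-group.

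\begin{theorem}[cokernel distribution for iid rows]\label{thm:iid}
Let the rows of $A_n$ be independent copies of a random vector $X\in\Z^n$ with an arbitrary law. If $A_n$ and an independent copy satisfy Condition \ref{cond}, then
$$\P(\cok_p(A_n)\cong G)\to\frac1{|\Aut(G)|}\prod_{i\ge1}(1-p^{-i}).$$
This applies in particular if, for a fixed $\alpha>0$, every subspace $U\subset\F_p^n$ satisfies
\begin{equation}\label{eqn:odlyzko}
\P(X \bmod p\in U)\le(1-\alpha)^{\codim U}.
\end{equation}
\end{theorem}

For independent entries, \eqref{eqn:odlyzko} is Odlyzko's elementary bound. Thus that bound alone forces the Cohen--Lenstra law.

\subsection{Symmetric matrices with a random diagonal}
By \cite{CKLPW} (see also \cite{W1}), the cokernel of a large Haar symmetric matrix over $\Z_p$ has the limiting law
$$P_{sym}(G)=\frac{\#\{\text{perfect symmetric pairings on }G\}}{|G|\,|\Aut(G)|}\prod_{i\ge1}(1-p^{1-2i}).$$

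\begin{theorem}[delocalization implies universality]\label{thm:diag}
Let $p$ be odd. Let $V_n$ be a diagonal matrix with independent integer entries, each taking any residue modulo $p$ with probability at most $1/2$. Let $H_n$ be a symmetric integer matrix, either deterministic or independent of $V_n$.

Suppose that for some $\eps>0$ and every fixed $k$, the following holds with probability $1-o(1)$. Every nonzero $v\in\F_p^n$ orthogonal to all rows of $H_n+V_n$ outside a uniform $k$-subset has at least
$$\Big(\frac12\Big(1-\frac1p\Big)+\eps\Big)n$$
nonzero coordinates. Then $\P(\cok_p(H_n+V_n)\cong G)\to P_{sym}(G)$. In particular, the corank modulo $p$ has the same limiting law as for uniform symmetric matrices.
\end{theorem}

The threshold is half the weight of a typical vector, and it is optimal (Remark \ref{rem:sharp}). The hypothesis follows from expansion.

\begin{theorem}[perturbations of expanders]\label{thm:exp}
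For all $d\ge3$ and $h>0$ there is $0<\rho\le1/3$ such that the following holds. Take any sequence of graphs on $[n]$ with degrees between $2$ and $d$ and girth at least $h\log n$, in which at least $h|W|$ edges leave every set $W$ of at most $n/2$ vertices. Let $H_n$ be a symmetric integer matrix whose off-diagonal entries are nonzero modulo $p$ exactly on the edges. Let $V_n$ be diagonal with independent integer entries, each taking any residue modulo $p$ with probability at most $\rho$. Then
$$\P(\cok_p(H_n+V_n)\cong G)\to P_{sym}(G).$$
\end{theorem}

For instance, $H_n$ may be the adjacency matrices of the Ramanujan graphs of \cite{LPS} of a fixed degree, with the entries of $V_n$ uniform on $\{1,\dots,L\}$. One constant $L$ then works for every prime $p\ge L$. This model has only $n$ random entries. We know of no published universality theorem for the rank of a deterministic bounded degree graph with a random diagonal.

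\subsection{Principal submatrices of symmetric and alternating matrices}
Let $H$ be an $n\times n$ matrix, possibly random, and let $J$ be an independent uniform subset of $[n]$. For $i\in J$ let $X_i$ be the $i$th row of $H$ and let $X_i'$ be the $i$th basis vector. For $i\notin J$ do the opposite. We call this the \emph{principal pair} of $H$. It is a switching pair, and $A$ has the same cokernel as the principal submatrix $H[J]$.

\begin{theorem}[cokernel distribution for principal submatrices]\label{thm:principal}
Suppose that the principal pairs of the integer matrices $H_n$ satisfy Condition \ref{cond}.
\begin{enumerate}[(1)]
\item If $H_n$ is symmetric and $p$ is odd, then $\P(\cok_p(H_n[J])\cong G)\to P_{sym}(G)$.
\item If $H_n$ is alternating, then for every $e\ge1$, conditionally on the parity of $|J|$, the cokernel of $H_n[J]$ modulo $p^e$ has the same limiting law as that of a uniform alternating matrix over $\Z/p^e$ whose size has that parity.
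\end{enumerate}
\end{theorem}

For the limits in (2) see \cite{BKLPR,NW2}. Call $H$ \emph{conditionally $\alpha$-balanced} if, for all $i\ne j$, given all entries other than $H_{ij}$ and $H_{ji}$, the entry $H_{ij}$ takes each value with probability at most $1-\alpha$. For integer matrices the values are again taken modulo $p$.

\begin{corollary}\label{cor:dep}
Conclusions (1) and (2) hold whenever $H_n$ is conditionally $\alpha$-balanced for a fixed $\alpha>0$.
\end{corollary}

No decay of correlations is required. The corollary covers every random graph in which each edge, given all the others, is present with probability between $\alpha$ and $1-\alpha$. Dense exponential random graphs at any fixed temperature are examples.

\subsection{Organization of Paper}
In Section \ref{section:array} we show that boundedly many switches make $A$ invertible. We then pass to a limit $M$ of $A'A^{-1}$ on randomly chosen indices. This array is exchangeable, so its entries are independent given certain hidden variables, and its law is invariant under principal pivots.

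Section \ref{section:pivot} is the core of the paper. Non-sparsity forces more than half of each row and column of $M$ to remain random given the hidden variables. A large pivot adds many products of such entries to every other entry. Since the pivot does not change the law, the entries must have been equidistributed already.

Section \ref{section:cok} deduces the results on cokernels, and Section \ref{section:class} proves the classification. Section \ref{section:sparse} verifies Condition \ref{cond} in the examples.

We use the Aldous--Hoover theorem \cite[Theorem 7.22 and Corollary 7.23]{Ka}, Rado's theorem on independent transversals \cite{Rad}, and Tucker's principal pivot transform \cite{Tu}. The idea of constraining an exchangeable limit through an invariance comes from spin glass theory \cite{AC,Pa}. Lemma \ref{lem:free} uses the metric on the rows of a graphon, as in \cite{LS}. The randomizing effect of pivots in Erd\H os--R\'enyi graphs is used in \cite{AFFMP,CX} to study vertex-minors.

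\subsection{Notation}
The ring $R$ is $\F_q$ or $\Z/p^e$. In the second case we put $q=p$, and coranks and normal vectors are taken modulo $p$. We fix a character $\psi$ of $R$ such that every additive character has the form $x\mapsto\psi(ax)$.

For a matrix $M$ we write $M[S]$ for a principal submatrix, and $M[k]$ when $S=[k]$. The restrictions of row $i$ and column $j$ to $S$ are $M_{iS}$ and $M_{Sj}$. For a matrix $U$ over $K$, we let $U^*$ be the conjugate transpose in the Hermitian case and the transpose $U^\top$ otherwise. Distances between laws are measured in total variation.

\section{The limiting array}\label{section:array}

Until the end of Section \ref{section:pivot}, $(A,A')=(A_n,A_n')$ are switching pairs over $R$ satisfying Condition \ref{cond}. Let $A_S$ be the matrix obtained from $A$ by replacing $X_i$ with $X_i'$ for $i\in S$. Let $i_1,\dots,i_n$ be an independent uniform ordering of $[n]$, and put $T_k=\{i_1,\dots,i_k\}$.

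\subsection{Almost full rank, and full rank after a few switches}

\begin{lemma}\label{lem:tight}
The corank $Q(A)$ is tight.
\end{lemma}

\begin{proof}
Let $d$ and $u$ be the proportions of indices $j$ for which switching row $j$ lowers, respectively raises, the corank. Any change is by one. The corank falls if $j$ is active for both kernels, and it can rise only if $j$ is active for neither. So Condition \ref{cond}(b) gives $u\le d-2\eps$ when $Q(A)\ge r$, outside an event of probability $o(1)$.

A switch is an involution that preserves the law. Hence for each fixed $l\ge r$,
$$\E[d\,1_{Q(A)\ge l+1}]=\E[u\,1_{Q(A)\ge l}]\le \E[d\,1_{Q(A)\ge l}]-2\eps\,\P(Q(A)\ge l)+o(1).$$
Summing over $r\le l\le m$ gives $2\eps(m-r+1)\P(Q(A)\ge m)\le1+o(1)$.
\end{proof}

\begin{lemma}\label{lem:rado}
We have $\lim_{k\to\infty}\liminf_{n\to\infty}\P(A_S\text{ is invertible for some }S\subset T_k)=1$.
\end{lemma}

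\begin{proof}
We work over $\F_q$. Choose $m$ large, then $k_0$ large, then $k$ large, and put $T^0=T_{k_0}$ and $T=T_k$. By Lemma \ref{lem:tight} we may assume that $Q(A)\le m$. Then $\CN(T^0)$ and $\CN^*(T^0)$ have dimension at most $m+k_0$. Condition \ref{cond}, the law of large numbers for the sampled indices, and a union bound show that the following hold with probability as close to one as we wish.
\begin{enumerate}[(i)]
\item Every nonzero element of either kernel has at least $r$ active indices in $T^0$.
\item Every $r$-dimensional subspace of $\CN(T^0)$ or $\CN^*(T^0)$ has more than $k/2$ active indices in $T$.
\end{enumerate}

Assume (i) and (ii), and suppose that no $A_S$ with $S\subset T$ is invertible. Rado's theorem says that a finite family of sets of vectors has a linearly independent transversal unless some $l$ of the sets together span a space of dimension less than $l$. Apply it to the sets $\{X_i\}$ for $i\notin T$ and $\{X_t,X_t'\}$ for $t\in T$. Adding singletons to a violating subfamily keeps it violating. So there is a partition $T=I\cup I'$ such that the vectors
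$$X_i\quad(i\notin I'),\qquad X_t'\quad(t\in I)$$
span a space of dimension less than $n-|I'|$.

Their orthogonal complement has dimension at least $|I'|+1$. Imposing $X_t\cdot v=0$ for all $t\in I'$ leaves a nonzero element of $\CN(\emptyset)$ with no active index in $I$. By (i), $|I'\cap T^0|\ge r$. Imposing these equations only for $t\in I'\setminus T^0$ therefore leaves a subspace of $\CN(T^0)$ of dimension at least $r$, again with no active index in $I$. By (ii), $|I'|>k/2$.

The linear relations among the same vectors form a space of dimension at least $|I|+1$. Imposing $z_t=0$ for all $t\in I$ leaves a nonzero element of $\CN^*(\emptyset)$ with no active index in $I'$. So $|I\cap T^0|\ge r$. Imposing $z_t=0$ only for $t\in I\setminus T^0$ leaves a subspace of $\CN^*(T^0)$ of dimension at least $r$ with no active index in $I'$. So $|I|>k/2$ as well, a contradiction.
\end{proof}

\subsection{Pivots and passage to the limit}
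When $A$ is invertible, put $M_{ab}=(A'A^{-1})_{i_ai_b}$, and extend $M$ by zeros to an array on $\N\times\N$. We identify $S\subset[n]$ with $\{i_a:a\in S\}$. The matrix $A_SA^{-1}$ has the rows of $M$ on $S$ and those of the identity elsewhere. Hence
\begin{equation}\label{eqn:cok}
\cok A_S\cong\cok M[S].
\end{equation}
Let $\CG_S$ be the event that $M[S]$ is invertible, and write $\CG_k=\CG_{[k]}$. The matrix $M$ sends $Av$ to $A'v$, and switching on $S$ exchanges the $S$-coordinates of these two vectors. So on $\CG_S$ the array $M'$ of the switched pair is the \emph{principal pivot} of $M$. With $P=M[S]^{-1}$ and $i,j\notin S$, it is given by
\begin{equation}\label{eqn:pivot}
M'[S]=P,\qquad M'_{iS}=M_{iS}P,\qquad M'_{Sj}=-PM_{Sj},\qquad M'_{ij}=M_{ij}-M_{iS}PM_{Sj}.
\end{equation}

Let $\mu_n(\cdot)=\P(A\text{ is invertible and }M\in\cdot)$. Every subsequence has a further subsequence along which $\mu_n$ converges weakly to a measure $\mu$ on $R^{\N\times\N}$. By Lemma \ref{lem:tight} we may also assume that the law of $\cok A$ converges to a law $\nu$. We fix such a subsequence, and our task is to identify $\nu$. Each $A_S$ has the law of $A$, so Lemma \ref{lem:rado} shows that $\mu\ne0$.

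\begin{proposition}\label{prop:mu}
The measure $\mu$ has the following properties.
\begin{enumerate}[(1)]
\item It is invariant under simultaneous finite permutations of the rows and columns.
\item For finite $S$, the pivot on $S$ preserves the restriction of $\mu$ to $\CG_S$.
\item If $\CE$ is invariant under finite permutations, then $\limsup_k\mu(\CE\cap\CG_k)\ge\mu(\CE)^2$.
\item For $\mu$-almost every $M$ and every $r$-dimensional space $U$ of finitely supported vectors over $\F_q$, the set of $j$ such that $(Mu)_j\ne0$ in $\F_q$ for some $u\in U$ has lower density at least $1/2+\eps$. The same holds for $M^\top$.
\end{enumerate}
\end{proposition}

\begin{proof}
Properties (1) and (2) hold for $\mu_n$ when $n$ is large. The maps involved are continuous and $\CG_S$ is a cylinder set, so they pass to the limit.

For (3), first let $\CE$ be any cylinder set, and let $f$ be the indicator that $A$ is invertible and $M\in\CE$. Averaging over the switches on subsets of $T_k$ is an orthogonal projection $\Pi$. Thus $\E[f\,\Pi f]=\E[(\Pi f)^2]\ge(\E f)^2$, which gives
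$$2^{-k}\sum_{S\subset[k]}\mu(\CE\cap\CG_S)\ge\mu(\CE)^2.$$
This extends to Borel sets by approximation. If $\CE$ is invariant, then each term depends only on $|S|$, and (3) follows.

For (4), suppose that $A$ is invertible. Then $\CN(T_k)$ consists of the vectors $A^{-1}u$ with $u$ supported on $T_k$, and $j$ is active exactly when $(Mu)_j\neq0$. Likewise $\CN^*(T_k)$ consists of the pairs $(-M^\top u,u)$. Given the pair and $i_1,\dots,i_k$, the next $m$ indices form a uniform sample. Fix $U\subset\F_q^k$ and $\gamma>0$. By Condition \ref{cond}(b) and Hoeffding's inequality, the event that fewer than $(1/2+\eps-\gamma)m$ of these indices are active has $\mu$-measure at most $e^{-2\gamma^2m}$. Now apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Hidden variables}
From now on $M$ is a random array whose law is $\mu$ normalized to have mass one. By the Aldous--Hoover theorem it has a \emph{representation}. This consists of iid uniform variables $\omega,\xi_1,\xi_2,\ldots\in[0,1]$ such that:
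\begin{itemize}
\item $M_{ii}$ is a fixed measurable function of $(\omega,\xi_i)$;
\item given $\omega$ and $\xi=(\xi_i)$, the pairs $(M_{ij},M_{ji})$ with $i<j$ are independent;
\item for $i\ne j$, the conditional law of $(M_{ij},M_{ji})$ is $W_{ij}=W(\omega,\xi_i,\xi_j)$, for a fixed measurable function $W$.
\end{itemize}
We fix any representation.

If $\CE$ is an event of this larger probability space that is invariant under finite permutations of the indices, then
\begin{equation}\label{eqn:rec}
\P(\CE)>0\quad\Longrightarrow\quad\limsup_{k\to\infty}\P(\CE\cap\CG_k)>0.
\end{equation}
To see this, apply Proposition \ref{prop:mu}(3) to the event $\P(\CE\mid M)>c$ for a small $c>0$. In particular \eqref{eqn:rec} holds for events determined by $\omega$.

Although $\mu$ was built from invertible matrices alone, it controls $\nu$. Let $\nu_\ell$ be the conditional law of $\cok M[S]$ given $(\omega,\xi)$, where $S$ is an independent uniform subset of $[\ell]$.

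\begin{lemma}\label{lem:mix}
Let $\CC$ be a convex set of laws. If the distance from $\nu_\ell$ to $\CC$ tends to zero almost surely, then $\nu$ lies in the closure of $\CC$.
\end{lemma}

\begin{proof}
Let $Y_k$ be the proportion of $S\subset T_k$ for which $A_S$ is invertible. By Lemma \ref{lem:rado}, $\eta_k=\limsup_n\P(Y_k=0)$ tends to zero. Let $\varphi$ be a function of the cokernel with values in $[0,1]$. For $\ell\ge k$, let $\Phi_\ell$ be the average of $\varphi(\cok A_S)$ over $S\subset T_\ell$.

Switching inside $T_k$ changes neither $\Phi_\ell$ nor $Y_k$. Averaging over these switches gives
$$\E[\Phi_\ell Y_k^{-1}1_{A\text{ invertible}}]=\E[\Phi_\ell1_{Y_k>0}].$$
The right side is within $\P(Y_k=0)$ of $\E\varphi(\cok A)$. When $A$ is invertible we have $Y_k^{-1}\le2^k$, and by \eqref{eqn:cok} both $\Phi_\ell$ and $Y_k$ are functions of $M[\ell]$. Hence
$$\Big|\int\varphi\,d\nu-\int\Phi_\ell Y_k^{-1}\,d\mu\Big|\le\eta_k.$$

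Since $\Phi_\ell$ is invariant under permutations of $[\ell]$, we may replace $Y_k^{-1}$ by its average over them. Disjoint principal submatrices are independent given $\omega$. So as $\ell\to\infty$ this average converges in $L^2$ to $w_k=\E(Y_k^{-1}\mid\omega)$. Therefore $\int\varphi\,d\nu$ is within $\eta_k+o(1)$ of $\int w_k\big(\int\varphi\,d\nu_\ell\big)d\mu$, uniformly in $\varphi$.

Taking $\varphi=1$ shows that $\int w_k\,d\mu$ is within $\eta_k$ of one. By convexity the distance from $\nu$ to $\CC$ is $O(\eta_k)$. Let $k\to\infty$.
\end{proof}

\section{Anti-concentration from pivoting}\label{section:pivot}

Let $\Lambda_{ij}\subset R^2$ be the additive group generated by the differences of the atoms of $W_{ij}$. Let $\Gamma_{ij}$ be the group of translations that preserve $W_{ij}$. Then $\Gamma_{ij}\subset\Lambda_{ij}$, and equality means that $W_{ij}$ is uniform on a coset. Also, $\Gamma_{ij}$ is the common kernel of the characters at which the Fourier transform of $W_{ij}$ is nonzero. Exchanging $i$ and $j$ exchanges the two coordinates.

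\subsection{Non-sparsity produces randomness}
Call $(i,j)$ \emph{free} if $\Lambda_{ij}$ contains an element whose first coordinate is a unit. Equivalently, the image of $M_{ij}$ in $\F_q$ is not determined by $(\omega,\xi)$.

\begin{lemma}\label{lem:free}
Almost surely,
$$\P((i,j)\text{ is free}\mid\omega,\xi_i)\ge1/2+\eps\qquad\text{and}\qquad\P((j,i)\text{ is free}\mid\omega,\xi_i)\ge1/2+\eps.$$
\end{lemma}

\begin{proof}
Fix a typical $\omega$. The map $s\mapsto W(\omega,s,\cdot)$ takes values in a separable $L^1$ space. So for almost every $s$, each neighborhood of its value has a preimage of positive measure. Fix such an $s$, and let $\theta$ be the first probability in the statement at $\xi_i=s$.

Let $\gamma>0$. Almost surely there are distinct indices $a_0,\dots,a_r$ with
$$\int_0^1\|W(\omega,\xi_{a_l},x)-W(\omega,s,x)\|_{TV}\,dx<\gamma\qquad(0\le l\le r).$$
By the law of large numbers, the set of $j$ for which $M_{a_0j},\dots,M_{a_rj}$ are not all equal in $\F_q$ has density at most $\theta+(r+1)\gamma$. Apply Proposition \ref{prop:mu}(4) to $M^\top$ and the vectors of sum zero supported on $\{a_0,\dots,a_r\}$. It shows that this density is at least $1/2+\eps$. Let $\gamma\to0$. Columns are treated in the same way.
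\end{proof}

\subsection{Comparing the array with its pivot}
Fix $k$. Let $M'$ be the pivot of $M$ on $[k]$ if $\CG_k$ holds, and let $M'=M$ otherwise. Then $M'$ has the law of $M$, and $\CG_k$ is also the event that $M'[k]$ is invertible. Enlarge the probability space so that it carries $(\omega',\xi')$ with $(M',\omega',\xi')$ distributed as $(M,\omega,\xi)$. Primes refer to this second representation. We need no information on how the two sets of hidden variables are related.

For a bounded array $f$ indexed by distinct $i,j>k$, put
$$\|f\|_1=\limsup_{m\to\infty}\frac1{m^2}\sum_{i,j\le m}|f_{ij}|,\qquad
\|f\|_\square=\limsup_{m\to\infty}\frac1{m^2}\max_{|u_i|,|v_j|\le1}\Big|\sum_{i,j\le m}f_{ij}u_iv_j\Big|.$$
A \emph{step array} with $L$ classes is one whose entries depend only on the classes of $i$ and $j$ in some partition of the indices into $L$ parts. If $g$ is such an array and $|g|\le1$, then $\|fg\|_\square\le L^2\|f\|_\square$. Products of these arrays are taken entrywise.

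For a frequency $(a,b)\in R^2$, define
$$B_{ij}=\int\psi(ax+b\tilde x)\,dW_{ij}(x,\tilde x),\qquad
\Psi_{ij}=\prod_{t\le k}\psi\big(aM_{it}M'_{tj}-bM_{ti}M'_{jt}\big).$$
Note that $\Psi$ is a step array.

\begin{lemma}\label{lem:compare}
For every $\eta>0$ there is $L$, independent of $k$, with the following property. On $\CG_k$, outside an event of probability at most $2\eta$, we have
$$\big\||B|^2Z\big\|_1\le2\eta+L^4\|\Psi Z\|_\square$$
for all frequencies and all step arrays $Z$ with values in $\{0,1\}$.
\end{lemma}

\begin{proof}
Put $\Theta_{ij}=\psi(aM_{ij}+bM_{ji})$. By \eqref{eqn:pivot}, $\Theta'=\Theta\Psi$ on $\CG_k$. Given $(\omega,\xi)$, the entries of $\Theta-B$ have mean zero and are independent over unordered pairs. Hoeffding's inequality and a union bound over sign vectors give $\|\Theta-B\|_\square=0$ almost surely. Likewise $\|\Theta'-B'\|_\square=0$.

Divide $[0,1]$ into $L$ equal dyadic intervals. Average the function of $(\omega,\xi_i,\xi_j)$ that defines $B$ over products of these intervals, keeping $\omega$ fixed. This gives a step array $g$ with $L$ classes and $|g|\le1$. By the law of large numbers, $\E\|B-g\|_1\to0$ as $L\to\infty$. In particular $B$ is almost surely a limit of step arrays in $\|\cdot\|_1$. Choose $L$ so that, with probability at least $1-\eta$, we have $\|B-g\|_1\le\eta$ for all frequencies. The same $L$ serves for $B'$, whatever $k$ is.

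Write $f\approx f'$ if the averages of $f$ and $f'$ over $i,j\le m$ differ by $o(1)$ as $m\to\infty$. The preceding facts give
$$|B|^2Z\approx\Theta\bar BZ=\Theta'\bar\Psi\bar BZ\approx B'\bar B\,\bar\Psi Z.$$
Replacing $B'\bar B$ by $g'\bar g$ costs at most $2\eta$, and $g'\bar g$ is a step array with $L^2$ classes.
\end{proof}

To bound the right side we use the following.

\begin{claim}\label{claim:norm}
Suppose the indices carry labels $(\zeta_i,x_i)$ and $(\zeta'_i,y_i)$ from finite sets, with limiting frequencies $\int_0^1\delta_{\zeta(s)}\otimes\alpha_s\,ds$ and $\int_0^1\delta_{\zeta'(s)}\otimes\beta_s\,ds$. Let $f_{ij}=Z(\zeta_i,\zeta_j')\kappa(x_i,y_j)$, where $Z$ takes values in $\{0,1\}$. If the bilinear form with kernel $\kappa$ has norm at most $\lambda$ on $L^2(\alpha_s)\times L^2(\beta_{s'})$ for almost all $(s,s')$ with $Z(\zeta(s),\zeta'(s'))=1$, then $\|f\|_\square\le\lambda$.
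\end{claim}

\begin{proof}
Averaging $u_i$ and $v_j$ over indices with equal labels changes the sum only by a negligible diagonal term. So we may take $u$ and $v$ to be functions of the labels, bounded by one. Pass to the limiting frequencies and apply the hypothesis for each $(s,s')$.
\end{proof}

\subsection{The product rule}
Regard $R^2$ as a product ring, and put $\Lambda^\sharp_{tj}=\{(y,-\tilde y):(y,\tilde y)\in\Lambda'_{tj}\}$. For distinct $i,j>k$ and $t\le k$, call $(i,j,t)$ \emph{good} if
\begin{equation}\label{eqn:good}
\Lambda_{it}\cdot\Lambda^\sharp_{tj}\subset\Gamma_{ij}.
\end{equation}
Let $\delta_k$ be the upper limit, as $m\to\infty$, of the proportion of triples with $i,j\le m$ that are not good.

\begin{proposition}\label{prop:product}
We have $\E[\delta_k1_{\CG_k}]\to0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Fix $\gamma>0$, and call an atom \emph{heavy} if its mass is at least $\gamma$. For a frequency $(a,b)$ consider the bicharacter
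$$\kappa\big((x,\tilde x),(y,\tilde y)\big)=\psi(axy-b\tilde x\tilde y).$$
Call $t\le k$ a \emph{witness} for $(i,j)$ if $\kappa(z,z')\ne1$ for some difference $z$ of heavy atoms of $W_{it}$ and some difference $z'$ of heavy atoms of $W'_{tj}$. Let $Z_{ij}$ be the indicator that $(i,j)$ has at least $\gamma k$ witnesses.

We apply Claim \ref{claim:norm}. Let $\zeta_i$ list the heavy atoms of $W_{i1},\dots,W_{ik}$, and let $x_i=(M_{it},M_{ti})_{t\le k}$. Let $\zeta_j'$ list the heavy atoms of $W'_{1j},\dots,W'_{kj}$, and let $y_j=(M'_{tj},M'_{jt})_{t\le k}$. The law of large numbers, applied in each representation separately, gives limiting frequencies with
$$\alpha_s=\bigotimes_{t\le k}W(\omega,s,\xi_t),\qquad\beta_{s}=\bigotimes_{t\le k}W(\omega',\xi'_t,s).$$

The kernel of $\Psi$ is $\kappa^{\otimes k}$, so its norm is a product of $k$ norms. Each factor has Hilbert--Schmidt norm one. Hence its norm is at most one, with equality only if it has rank one. At a witness, the factor has a nonsingular $2\times2$ submatrix on heavy atoms. By compactness its norm is then at most $1-c$, where $c=c(\gamma,R)>0$. Thus
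$$\|\Psi Z\|_\square\le(1-c)^{\gamma k}.$$

Call a triple \emph{exceptional} if $W_{it}$ or $W'_{tj}$ has an atom that is not heavy, or if $0<|B_{ij}|<\gamma$ for some frequency. The expected density of exceptional triples is at most a quantity $o_\gamma(1)$, which does not depend on $k$ and tends to zero with $\gamma$.

If a triple is not good, then for some frequency $B_{ij}\neq0$ and $\kappa$ is nontrivial on $\Lambda_{it}\times\Lambda'_{tj}$. If the triple is not exceptional either, then $|B_{ij}|\ge\gamma$ and $t$ is a witness. For each frequency, such triples have upper density at most $\gamma+\gamma^{-2}\||B|^2Z\|_1$. By Lemma \ref{lem:compare},
$$\E[\delta_k1_{\CG_k}]\le o_\gamma(1)+2\eta+|R|^2\Big(\gamma+\gamma^{-2}\big(2\eta+L^4(1-c)^{\gamma k}\big)\Big).$$
Let $k\to\infty$, then $\eta\to0$, and then $\gamma\to0$.
\end{proof}

\begin{corollary}\label{cor:unit}
Almost surely every $\Gamma_{ij}$ contains an element whose first coordinate is a unit, and an element whose second coordinate is a unit. In particular, if $R=\Z/p^e$, then every off-diagonal entry of $M$ is uniform given $(\omega,\xi)$.
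\end{corollary}

\begin{proof}
Let $\theta(\omega)$ be the conditional probability that $\Gamma_{ij}$ has no element whose first coordinate is a unit. Call a row index $i$ typical if $(i,t)$ is free for at least $(1+\eps)k/2$ values $t\le k$. Call a column index $j$ typical if $(t,j)$ is free in $M'$ for at least as many. By Lemma \ref{lem:free} and the law of large numbers, the expected densities of atypical indices tend to zero as $k\to\infty$.

If $i$ and $j$ are typical, then both pairs are free for at least $\eps k$ values of $t$. For these $t$, the left side of \eqref{eqn:good} contains an element whose first coordinate is a unit. So on $\CG_k$ we have $\eps\theta\le\delta_k+o(1)$, where the error tends to zero in probability. By Proposition \ref{prop:product} and \eqref{eqn:rec}, $\theta=0$ almost surely.

The claim on the second coordinate follows by exchanging $i$ and $j$. Finally, a unit generates the additive group of $\Z/p^e$.
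\end{proof}

\section{Cokernels: proof of Theorems \ref{thm:iid}, \ref{thm:diag} and \ref{thm:principal}}\label{section:cok}

\subsection{Removing the diagonal}
Corollary \ref{cor:unit} says nothing about the diagonal of $M$. The next lemma shows that the diagonal is invisible after a random change of basis.

\begin{lemma}\label{lem:diagonal}
Let $\fg_k$ be a classical ensemble over a field $R_0=K$. Alternatively, let it consist of all matrices, or (for odd $p$) all symmetric matrices, over $R_0=\Z/p^e$. Let $W\subset R_0^k$ be a subspace of bounded dimension, with $W=0$ in the second case.

Let $U$ be uniform among the elements of $\fg_k$ with a prescribed diagonal. Let $g$ be independent of $U$ and uniform among the elements of $\GL_k(R_0)$ that fix $W$ pointwise. Then the distance between the law of $gUg^*$ and the uniform law on $\fg_k$ tends to zero as $k\to\infty$, uniformly in $W$ and the diagonal.
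\end{lemma}

\begin{proof}
The alternating case is trivial. In the other cases the characters of $\fg_k$ are $U\mapsto\psi_0(\tr(DU))$ with $D\in\fg_k$. Here $\psi_0$ is a generating character of $R_0$, or of the fixed field in the Hermitian case. Such a character is trivial on the matrices with zero diagonal exactly when $D$ is diagonal.

So the Fourier coefficient of $gUg^*$ at $D$ has modulus at most $P_D=\P(g^*Dg\text{ is diagonal})$. This is the proportion of diagonal matrices in the orbit of $D$. Hence
$$\sum_{D\ne0}P_D^2=\sum_{D\neq0\text{ diagonal}}P_D,$$
and by Parseval's identity it suffices to show that this sum tends to zero.

Let $D$ be diagonal with $w\ge1$ nonzero entries. A suitable set of $k-\dim W$ columns of $g$ has joint density at most $\prod_{i\ge1}(1-2^{-i})^{-1}<4$ with respect to independent uniform vectors. From such independent vectors take a first group of size $l=\lceil k/4\rceil$ and a disjoint second group of size $\lceil k/2\rceil$.

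Let $q_0$ be the size of the residue field of $R_0$, and put $s=\lfloor w/5\rfloor$. Tensoring $DR_0^k$ with the residue field gives $\F_{q_0}^w$, and the vectors $Dv$ from the first group have independent uniform images there. There are at most $4q_0^{s(w-s)}$ subspaces of dimension $s$. So these images span a space of dimension at most $s$ with probability at most
$$4q_0^{-(w-s)(l-s)}\le4\cdot2^{-wk/25}.$$
Otherwise the vectors $Dv$ generate a module of size at least $2^{w/5}$. Each vector of the second group is then orthogonal to it with probability at most $2^{-w/5}$. Thus $P_D\le20\cdot2^{-wk/25}$. There are at most $(k|R_0|)^w$ such matrices $D$, so the sum tends to zero.
\end{proof}

\subsection{Identifying the limit}
We take $R=\Z/p^e$ with $e$ arbitrary. This suffices, because when $p^{e-1}G=0$ we have $\cok_p(A)\cong G$ exactly when the cokernel of $A$ modulo $p^e$ is $G$.

\begin{proof}(of Theorem \ref{thm:iid})
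Permuting the rows of $A'$ permutes the rows of $M$, and permuting the rows of $A$ permutes its columns. So the limit $M$ is separately exchangeable. By the Aldous--Hoover theorem, $M_{ij}=f(\omega,\xi_i^{row},\xi_j^{col},\xi_{ij})$ with independent uniform variables, where $\xi_{ij}$ is indexed by ordered pairs.

Encode $(\xi_i^{row},\xi_i^{col},\xi_{ii})$ as $\xi_i$. This gives a representation in which all off-diagonal entries are conditionally independent. They are uniform by Corollary \ref{cor:unit}. By Lemma \ref{lem:diagonal}, $\nu_\ell$ converges almost surely to the limiting cokernel law of uniform matrices. This is the Cohen--Lenstra law modulo $p^e$ \cite{FW}. Lemma \ref{lem:mix} identifies it with $\nu$.

The last assertion of the theorem follows from Lemma \ref{lem:odlyzko} below.
\end{proof}

\begin{proof}(of Theorems \ref{thm:diag} and \ref{thm:principal})
In both settings we exhibit an invertible diagonal matrix $D$ such that $A^\top DA'$ is symmetric or alternating. Put $\sigma=1$ in the symmetric case and $\sigma=-1$ in the alternating case.

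For Theorem \ref{thm:principal}, let $\Pi$ and $\Pi'$ be the coordinate projections onto $J$ and its complement. Then $A=\Pi H+\Pi'$ and $A'=\Pi'H+\Pi$. With $D=\Pi'-\sigma\Pi$ we get
$$A^\top DA'=\Pi'H\Pi'-\Pi H\Pi.$$

For Theorem \ref{thm:diag}, generate each entry of $V$ from a uniform point on a circle, so that each residue class modulo $p$ corresponds to an arc. Generate the entry of $V'$ from the antipodal point. No arc exceeds half of the circle, so $V'-V$ is almost surely invertible over $R$. Then $A=H+V$ and $A'=H+V'$ form a switching pair. With $D=(V'-V)^{-1}$ we get $A^\top DA'=ADA+A$.

Let us check Condition \ref{cond} for this second pair. An index $j\notin T$ is active for $v\in\CN(T)$ exactly when $v_j\ne0$. Suppose an $r$-dimensional subspace is nonzero on $m$ coordinates. Then the average weight of its nonzero elements is $m(1-1/p)/(1-p^{-r})$. For large $r$, the hypothesis therefore gives (a) and (b) for right normal vectors, with a smaller $\eps$.

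The matrices $A$ and $A'$ have no common null vector, so the relations among their $2n$ rows form a space of dimension $n$. The map $v\mapsto(-DA'v,DAv)$ is an isomorphism from $\F_p^n$ onto this space. It carries $\CN(T)$ onto $\CN^*(T)$ and preserves active indices. So Condition \ref{cond} holds for left normal vectors too.

In both settings, $DA'A^{-1}=A^{-\top}(A^\top DA')A^{-1}$ is symmetric or alternating when $A$ is invertible. Attach the entries of $D$ to the diagonal of the array as marks. Pass to a further subsequence along which the marked array converges, and take a representation of the marked limit. Then $D$ is determined by $(\omega,\xi)$.

By Corollary \ref{cor:unit}, given $(\omega,\xi)$, the matrix $DM$ is uniform among the symmetric or alternating matrices with a prescribed diagonal. The matrices $M[S]$ and $(DM)[S]$ have isomorphic cokernels. In the symmetric case, Lemmas \ref{lem:diagonal} and \ref{lem:mix} show that $\nu$ is the limit for uniform symmetric matrices.

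In the alternating case the diagonal is zero. By Lemma \ref{lem:mix}, $\nu$ is the average of the limits for even and odd sizes. The corank of $H[J]$ has the parity of $|J|$, so conditioning on that parity separates the two limits.
\end{proof}

\section{The classical ensembles: proof of Theorem \ref{thm:main}}\label{section:class}

In this section $R=\F_q$, and $M$ is the limit of any switching pairs satisfying Condition \ref{cond}.

\begin{theorem}[structure of the limit]\label{thm:structure}
For almost every $(\omega,\xi)$ there are a classical ensemble $\fg$, invertible diagonal matrices $D_1,D_2$, and a matrix $C_\infty$ of finite rank with the following property. Given $(\omega,\xi)$, the matrix $D_1MD_2-C_\infty$ is uniform among the infinite matrices of type $\fg$ with a prescribed diagonal.
\end{theorem}

\subsection{Subrings of $\F_q\times\F_q$}
We first turn the product rule into statements about $M$ alone.

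\begin{claim}\label{claim:transfer}
Consider a measurable property of $(\omega,\xi_i,\xi_{i'},\xi_j,\xi_t)$. Suppose that on $\CG_k$, outside an event of probability $o(1)$, it holds whenever $(i,j,t)$ and $(i',j,t)$ are good. Then it holds almost surely.
\end{claim}

\begin{proof}
Let $\theta(\omega,\xi_t)$ be the conditional probability that the property fails. On $\CG_k$, outside the exceptional event, we have $k^{-1}\sum_{t\le k}\theta(\omega,\xi_t)\le2\delta_k$. The left side converges almost surely to $\E(\theta\mid\omega)$. Apply Proposition \ref{prop:product} and \eqref{eqn:rec}.
\end{proof}

\begin{lemma}\label{lem:scale}
There are invertible diagonal matrices $D_1,D_2$, whose $i$th entries are fixed functions of $(\omega,\xi_i)$, such that $N=D_1MD_2$ has the following property. Given $(\omega,\xi)$, every pair $(N_{ij},N_{ji})$ with $i\neq j$ is uniform on a coset of a group $\Lambda$ that depends only on $\omega$. Moreover,
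$$\Lambda=K\times K\qquad\text{or}\qquad\Lambda=\{(x,\sigma\bar x):x\in K\}.$$
Here $K$ is a subfield, $x\mapsto\bar x$ is an automorphism of $K$ of order at most two, and $\sigma=\pm1$, with $\sigma=1$ if the order is two.
\end{lemma}

\begin{proof}
All statements below hold almost surely. A group is not the union of two proper subgroups. So by Corollary \ref{cor:unit}, every $\Gamma_{ij}$ contains a unit of the ring $\F_q^2$. Hence so do all $\Lambda_{it}$ and $\Lambda^\sharp_{tj}$.

{\bf Step 1: sizes.} For a good triple, multiplication by a unit of $\Lambda_{tj}^\sharp$ shows that $|\Lambda_{it}|\le|\Gamma_{ij}|$. By Claim \ref{claim:transfer} this holds for all distinct $i,j,t$. Exchanging $j$ and $t$ gives
$$|\Lambda_{it}|\le|\Gamma_{ij}|\le|\Lambda_{ij}|\le|\Gamma_{it}|\le|\Lambda_{it}|.$$
So $\Gamma_{ij}=\Lambda_{ij}$, and its size does not depend on $j$. By symmetry it does not depend on $i$ either. Call this size $s(\omega)$.

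If there is a good triple, then $s(\omega')=|\Lambda^\sharp_{tj}|\le s(\omega)$. Thus $\P(\CG_k,\ s(\omega')>s(\omega))\to0$. But $s(\omega)1_{\CG_k}$ and $s(\omega')1_{\CG_k}$ have the same mean. Therefore $\P(\CG_k,\ s(\omega')\ne s(\omega))\to0$.

{\bf Step 2: the ring.} Let $\CO_{ij}$ be the ring of all $z\in\F_q^2$ with $z\Lambda_{ij}\subset\Lambda_{ij}$. Suppose that $s(\omega')=s(\omega)$ and that $(i,j,t)$ and $(i',j,t)$ are good. Let $u$ be a unit in $\Lambda^\sharp_{tj}$. Then
\begin{equation}\label{eqn:unit}
\Lambda_{ij}=u\Lambda_{it}\qquad\text{and}\qquad\Lambda_{i'j}=u\Lambda_{i't}.
\end{equation}
Also $u^{-1}\Lambda^\sharp_{tj}\subset\CO_{it}$ by \eqref{eqn:good}, so $|\CO_{it}|\ge s(\omega)$. By Claim \ref{claim:transfer}, this inequality, and \eqref{eqn:unit} for some unit $u$, hold for all distinct indices.

It follows that $\Lambda_{ij}=z_{ij}\CO_{ij}$ for any unit $z_{ij}\in\Lambda_{ij}$, and that $\CO_{ij}$ does not depend on $j$. Since $\CO_{ji}$ is obtained from $\CO_{ij}$ by exchanging the coordinates, all these rings equal one ring $\CO=\CO(\omega)$, which is invariant under that exchange.

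Both projections of $\CO$ are the same subfield $K$. Their kernels project to ideals of $K$. So either $\CO=K\times K$, or $\CO$ is the graph of an automorphism $x\mapsto\bar x$ of $K$. In the second case the invariance shows that the automorphism is its own inverse.

{\bf Step 3: rescaling.} By \eqref{eqn:unit}, $z_{ij}z_{i't}=z_{it}z_{i'j}$ modulo $\CO^\times$. Fixing typical values of $\xi_{i'}$ and $\xi_t$ gives $\Lambda_{ij}=g_ih_j\CO$. Here $g_i=(g_i^1,g_i^2)$ and $h_i=(h_i^1,h_i^2)$ are units that depend only on $(\omega,\xi_i)$.

Divide $M_{ij}$ by $g_i^1h_j^1$. The group of the pair $(i,j)$ becomes $(1,f_if_j')\CO$, where $f_i=g_i^2/h_i^1$ and $f_j'=h_j^2/g_j^1$. Its first projection is $K$. By exchanging $i$ and $j$, so is its second. Thus $f_if_j'\in K^\times$, and we are done if $\CO=K\times K$.

Otherwise the group is $\{(x,f_if_j'\bar x):x\in K\}$. After moving a constant from $f$ to $f'$ we may assume that both take values in $K^\times$. Comparing $(i,j)$ with $(j,i)$ gives $f_jf_i'\bar f_i\bar f_j'=1$. So $\lambda=f_i'\bar f_i$ does not depend on $i$, and $\lambda\bar\lambda=1$.

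Now multiply row $i$ by $c\bar f_i$, where $c\in K^\times$. The group becomes $\{(x,(c\lambda/\bar c)\bar x):x\in K\}$. If the automorphism is trivial, then $\lambda=\pm1$. If it is not, Hilbert's Theorem 90 provides $c$ with $c\lambda/\bar c=1$.
\end{proof}

\subsection{The remainder has finite rank}
Let $\fh_k$ be the group of $k\times k$ matrices $U$ with $(U_{ij},U_{ji})\in\Lambda$ for all $i,j$, including $i=j$. For a $k\times k$ matrix $X$ over $\F_q$, put $\dist(X)=\min_{U\in\fh_k}\rank(X-U)$. If $X$ is invertible, then
\begin{equation}\label{eqn:dist}
\dist(X)\le2\dist(X^{-1}).
\end{equation}
Indeed, let $X^{-1}=U+Y$ with $U\in\fh_k$ and $\rank Y=m$. Then $U$ has corank at most $m$. After a change of basis that preserves $\fh_k$, it is the direct sum of an invertible matrix and zero. Inverting the first summand gives $U^+\in\fh_k$ with $\rank(I-UU^+)\le m$. So $X-U^+=X(I-UU^+-YU^+)$ has rank at most $2m$.

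\begin{lemma}\label{lem:finite}
Almost surely, $\dist(N[k])$ is bounded in $k$.
\end{lemma}

\begin{proof}
The sequence is nondecreasing. Let $\CE$ be the event that it is unbounded, and suppose that $\P(\CE)>0$. By \eqref{eqn:rec} we can choose $\eta<q^{-4}/4$ such that $\P(\CE\cap\CG_k)>3\eta$ for infinitely many $k$. We will show that $\dist(N[k])$ is at most a constant independent of $k$ whenever $\CG_k$ and the conclusion of Lemma \ref{lem:compare} hold. This is a contradiction for large $k$.

Label each index by its entries in $D_1$ and $D_2$. Some label $(d_1,d_2)$ has density at least $q^{-2}$. Let $Z_{ij}$ be the indicator that $i$ and $j$ both have this label.

Let $(a,b)$ define a character that is trivial on $\Lambda$, and use the frequency $d_1d_2(a,b)$. Put $S=[k]$ and $P=N[k]^{-1}$. Wherever $Z_{ij}=1$ we have $|B_{ij}|=1$, and by \eqref{eqn:pivot},
$$\Psi_{ij}=\psi(-aN_{iS}PN_{Sj}-bN_{jS}PN_{Si}).$$
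Given $(\omega,\xi)$, the pair $(N_{iS},N_{Si})$ is uniform on a coset of $\Lambda^k$. Let $Y_{a,b}\subset\Lambda^k$ be the right kernel of the bicharacter
$$\big((x,\tilde x),(y,\tilde y)\big)\mapsto\psi(ax^\top P\tilde y+by^\top P\tilde x)$$
on $\Lambda^k\times\Lambda^k$. By orthogonality of characters, its norm as a bilinear form is $[\Lambda^k:Y_{a,b}]^{-1/2}$. Passing to cosets only multiplies it by a unimodular function of each variable. So Claim \ref{claim:norm} and Lemma \ref{lem:compare} give
$$q^{-4}\le2\eta+L^4[\Lambda^k:Y_{a,b}]^{-1/2}.$$

Therefore the intersection $Y$ of the groups $Y_{a,b}$ has bounded index in $\Lambda^k$, and
\begin{equation}\label{eqn:inL}
(x^\top P\tilde y,\ y^\top P\tilde x)\in\Lambda\qquad\text{for all }(x,\tilde x)\in\Lambda^k\text{ and }(y,\tilde y)\in Y.
\end{equation}
Let $E\subset K^k$ be the $K$-span of the second components $\tilde y$ of the elements of $Y$. It has bounded codimension. By \eqref{eqn:inL}, the form $(z,z')\mapsto z^*Pz'$ takes values in $K$ on $E$. In the second case of Lemma \ref{lem:scale} it also satisfies $z^*Pz'=\sigma\,\overline{z'^*Pz}$ on $E$.

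Extend this form to one on $K^k$ with matrix $U\in\fh_k$. The form of $P-U$ vanishes on $E\times E$, so $\rank(P-U)\le2\codim E$. By \eqref{eqn:dist}, $\dist(N[k])\le4\codim E$.
\end{proof}

\begin{proof}(of Theorem \ref{thm:structure})
Fix a typical $(\omega,\xi)$. By Lemma \ref{lem:scale}, $N$ is uniform on a coset of the group of infinite matrices of type $\fh$ with zero diagonal. By Lemma \ref{lem:finite} and compactness, some element of this coset is the sum of a matrix of type $\fh$ and a matrix $C_\infty$ of finite rank. So $N-C_\infty$ is uniform of type $\fh$ with a prescribed diagonal.

The family $\fh$ is a classical ensemble unless it consists of the symmetric matrices in characteristic two. In that case write the diagonal entries as squares $c_i^2$, and add the rank one matrix $(c_ic_j)$ to $C_\infty$. What remains is uniform alternating.
\end{proof}

\subsection{The rank statistics}

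\begin{lemma}\label{lem:limit}
Let $U_k$ be uniform in $\fg_k$, and let $C$ be an $m\times m$ matrix over $\F_q$. The law of $Q(U_k+(C\oplus0))$ converges along even $k$ and along odd $k$.
\end{lemma}

\begin{proof}
Condition on the lower right block of size $k-m$, and let $s$ be its corank. Change basis over $K$ so that this block is the direct sum of an invertible matrix and zero. Then take the Schur complement of the invertible summand.

The result has size $m+s$. Its lower right $s\times s$ block is zero, and its other entries are those of $U_{m+s}+(C\oplus0)$. So the conditional law of the corank depends only on $s$. The law of $s$ converges along each parity by the classical counting formulas (see \cite{FG}).
\end{proof}

\begin{proof}(of Theorem \ref{thm:main})
Tightness is Lemma \ref{lem:tight}. Fix a typical $(\omega,\xi)$ and apply Theorem \ref{thm:structure}. The diagonal factors do not affect the coranks of principal submatrices.

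Expand $C_\infty=\sum_l\theta_lC_l$, where $(\theta_l)$ is a basis of $\F_q$ over $K$ and each $C_l$ has entries in $K$. Each $C_l$ is a linear combination of the Galois conjugates of $C_\infty$, so it has finite rank. Let the columns of $F$ be a basis for the $K$-span of the columns of all $C_l$ and $C_l^*$. Then $C_\infty=FC'F^*$ for a finite square matrix $C'$ over $\F_q$.

Let $F_S$ consist of the rows of $F$ indexed by $S$, and apply Lemma \ref{lem:diagonal} with $W$ equal to its column space. Every $g$ that fixes $W$ pointwise satisfies $gC_\infty[S]g^*=C_\infty[S]$. So as $|S|\to\infty$, the law of $Q(M[S])$ is within $o(1)$ of that of $Q(U_{|S|}+F_SC'F_S^*)$. A change of basis over $K$ turns $F_SC'F_S^*$ into $C\oplus0$, where $C$ depends only on the row space of $F_S$. There are finitely many such row spaces.

Write $S=S_\infty\cap[\ell]$, where $S_\infty$ contains each positive integer independently with probability $1/2$. The row space of $F_S$ increases with $\ell$, so it stabilizes. Hence for large $\ell_0$ it is determined by $S\cap[\ell_0]$ with probability close to one. For $\ell>\ell_0$, the parity of $|S|$ is uniform and independent of $S\cap[\ell_0]$. By Lemma \ref{lem:limit}, $\nu_\ell$ converges to a convex combination of laws $Q_{\fg,C}$. Now apply Lemma \ref{lem:mix}.

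For the converse, let $C$ have size $m$. Take $H=U_n+FCF^*$, where $F$ is an independent uniform $n\times m$ matrix over $K$. Then $H$ is conditionally $1/2$-balanced, so its principal pair satisfies Condition \ref{cond} by Lemma \ref{lem:balanced} below. With probability $1-o(1)$ the matrix $F_J$ has rank $m$. Therefore the law of $Q(H[J])$ converges to $Q_{\fg,C}$.
\end{proof}

\section{Non-sparsity of normal vectors: proof of Theorem \ref{thm:exp} and Corollary \ref{cor:dep}}\label{section:sparse}

\subsection{Expanders}

\begin{proof}(of Theorem \ref{thm:exp})
Since $\rho\le1/3$, the prime $p$ is odd. Fix $k$, and let $T$ be a uniform $k$-subset. We show that with probability $1-o(1)$, every nonzero $v\in\F_p^n$ with $((H+V)v)_i=0$ for all $i\notin T$ has more than $2n/3$ nonzero coordinates. Theorem \ref{thm:diag} then applies.

Join two vertices when their distance is at most two. The restriction of $v$ to a component of its support in this new graph satisfies the same equations. So we may assume that the support $W$ is connected in the new graph. There are at most $n(ed^2)^w$ such sets of size $w$. Fix $\gamma>0$ with $2\gamma<h$ and $2\gamma\log d<1$.

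{\bf Case 1:} $w\le\gamma\log n$. A cycle made of edges that meet $W$ would have length at most $2w$. By the girth assumption, these edges form a forest. Some tree of this forest has two leaves, at distance at most $2w$. All degrees are at least two, so both leaves lie outside $W$ and have exactly one neighbor in $W$.

The equations at these two vertices fail, so both belong to $T$. But $T$ contains two vertices within distance $2\gamma\log n$ with probability $O(k^2d^{2\gamma\log n+1}/n)=o(1)$.

{\bf Case 2:} $\gamma\log n<w\le2n/3$. Fix $T$ and $W$. At least $hw/2$ edges leave $W$. A greedy choice gives an induced matching of size at least $cw$ in the bipartite graph formed by these edges, where $c=h/(4d^2)$. So the submatrix of $H$ with rows outside $W$ and columns in $W$ has rank at least $cw$ modulo $p$.

Consider the vectors supported in $W$ that satisfy the equations outside $W\cup T$. They form a space that does not depend on $V$ and has dimension at most $w-cw+k$. Now expose $V_{ii}$ for $i\in W\setminus T$ one at a time, and impose the $i$th equation at each step. Call a step \emph{wasted} if the new equation holds on the whole current space, although the $i$th coordinate does not vanish identically there. At most one residue of $V_{ii}$ makes a step wasted. So this has conditional probability at most $\rho$.

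If a solution with support exactly $W$ exists, then every step either lowers the dimension or is wasted. There are at least $w-k$ steps, so at least $cw-2k$ are wasted. This has probability at most $2^w\rho^{cw-2k}$. Summing over $W$ gives
$$n\rho^{-2k}\sum_{w>\gamma\log n}(2ed^2\rho^c)^w,$$
which is $o(1)$ once $2ed^2\rho^c\le e^{-2/\gamma}$.
\end{proof}

\subsection{Dependent entries}
Corollary \ref{cor:dep} follows from Theorem \ref{thm:principal} and the next lemma. The first two steps of its proof follow the treatment of symmetric matrices in \cite{KN}.

\begin{lemma}\label{lem:balanced}
If the matrices $H_n$ over $\F_q$ are conditionally $\alpha$-balanced, then their principal pairs satisfy Condition \ref{cond}.
\end{lemma}

\begin{proof}
The space $\CN(T)$ consists of the vectors $v$ supported on $J\cup T$ with $(Hv)_i=0$ for $i\in J\setminus T$. An index $j\notin T$ is active if $j\in J$ and $v_j\ne0$, or if $j\notin J$ and $(Hv)_j\ne0$. An element of $\CN^*(T)$ is determined by its coefficients on the rows of $H$. This identifies $\CN^*(T)$ with the space $\CN(T)$ of $H^\top$, with the same active indices. So it suffices to treat $\CN(T)$. Condition on $T$ and $J$, where $|J|=(1/2+o(1))n$.

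First fix a nonzero $v$ with support $W$ of size at most $\delta n$. For $i\in J\setminus(T\cup W)$, the equation $(Hv)_i=0$ has probability at most $1-\alpha$ given the other such equations. For small $\delta>0$,
$$\sum_{w\le\delta n}\binom nwq^w(1-\alpha)^{n/3}=o(1).$$
So with probability $1-o(1)$, every nonzero element of $\CN(T)$ has at least $\delta n-k$ active indices in $J$.

Next, suppose that a principal block has been exposed and determines an $l$-dimensional space. A new row is orthogonal to this space with probability at most $(1-\alpha)^l$, since orthogonality determines $l$ of its entries from the others. The same holds for a new column. Expose the leading blocks of $H[J]$ in order. Each step raises the corank by at most one. From corank $l$, the corank falls with probability at least $1-2(1-\alpha)^l$. Hence $Q(H[J])=O(\log n)$ with probability $1-o(1)$, and then $\CN(T)$ has only $n^{O(1)}$ subspaces of dimension $r$.

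Finally, condition on $H[J\cup T]$, which determines $\CN(T)$, and fix one of these subspaces. Each $j\notin J\cup T$ is inactive with probability at most $(1-\alpha)^r$, given the status of the earlier ones. By Azuma's inequality and a union bound, with probability $1-o(1)$ every such subspace has at least
$$\delta n+\big(1-(1-\alpha)^r-o(1)\big)n/2$$
active indices. Choose $r$ so that $(1-\alpha)^r<\delta$.
\end{proof}

\begin{lemma}\label{lem:odlyzko}
If all rows of $A$ and $A'$ are iid and satisfy \eqref{eqn:odlyzko}, then Condition \ref{cond} holds.
\end{lemma}

\begin{proof}
Exposing the rows in order shows that $Q(A)=O(\log n)$ with probability $1-o(1)$. Given $A$ and $T$, the indices outside $T$ are independently active for a fixed $l$-dimensional subspace of $\CN(T)$, each with probability at least $1-(1-\alpha)^l$. Hoeffding's inequality and a union bound give (a) and (b) on the right.

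On the left, a fixed set of at most $2n/3$ of the $2n$ rows has $l$ independent relations with probability at most $n^l(1-\alpha)^{ln/3}$. For (a), take $l=1$ and sum over the sets of size at most $\eps n$, with $\eps$ small. For (b), take $l=r$ large and sum over all such sets, of which there are at most $4^n$.
\end{proof}

\begin{remark}[the thresholds are optimal]\label{rem:sharp}
Let $n$ be even. For Theorem \ref{thm:diag}, let $H$ be, modulo $p$, the direct sum of two independent uniform symmetric matrices of size $n/2$. In each block, a fixed nonzero vector is orthogonal to the rows outside $T$ with probability at most $p^{k-n/2}$. A union bound shows that every nonzero normal vector has weight at least $(\frac12(1-\frac1p)-o(1))n$. Yet the corank converges to the sum of two independent copies of the symmetric law.

For Theorem \ref{thm:main}, take the principal pair of $H=\left(\begin{smallmatrix}0&U\\U^\top&0\end{smallmatrix}\right)$, where $U$ is a uniform square matrix of size $n/2$. Then $\CN(T)$ is the direct sum of two spaces, one supported on each half, and they have disjoint sets of active indices. For typical $J$, the expected number of independent $l$-tuples in either summand is $q^{o(n)}$. Tuples with fewer than $(1-q^{-l}-\gamma)n/2$ active indices contribute an exponentially small fraction of this, for any fixed $\gamma>0$. An $r$-dimensional subspace projects onto dimension at least $r/2$ in one of the summands. So Condition \ref{cond} holds with any constant below $1/2$ in (b), if $r$ is large. But $Q(H[J])$ is at least the difference between the sizes of the two halves of $J$, and so it is not tight.
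\end{remark}

\end{document}
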